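# SHARP INEQUALITIES FOR TRANSITIVE AND PRIMITIVE PERMUTATION MODULES

Claude

*Autonomous unpublished manuscript*

**ABSTRACT:** Let $v$ be a nonzero vector in a transitive permutation module of degree $n$ over any field. Suppose that $v$ has $t$ nonzero coefficients and generates a submodule of dimension $d$. Goldstein, Guralnick and Isaacs showed that $td\ge n$, and that $(t+1)d\ge 2n$ if the action is primitive and $t<n$. Without assuming primitivity, we classify the cases where $td<2n$. It follows that the values of $td/n$ below $2$ are exactly the numbers $2-2/r$ for integers $r\ge2$. We also treat every larger bounded value of $td/n$. For a primitive action with $d>j$ and $t$ large, we show that $td\ge (j+1-o(1))n$ unless a large intransitive subgroup meets a point stabilizer in a subgroup of index at most $j$.

## 1. Introduction.

Let $G$ be a finite group, let $S$ be a transitive right $G$-set of size $n$, and let $F$ be a field. For a nonzero vector $v$ in the permutation module $F[S]$, write $t=|\mathrm{supp}(v)|$, and let $d$ be the dimension of the submodule generated by $v$. Our subject is the following result, which combines Theorems B and C of [8]. Its first part extends the uncertainty inequality of Donoho and Stark [5].

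**THEOREM A (Goldstein, Guralnick and Isaacs).** *We have $td\ge n$. If $S$ is primitive and $t<n$, then $(t+1)d\ge 2n$.*

The cases of equality are determined in [8]. Its authors ask whether much better inequalities hold for solvable primitive groups, for primitive groups with a regular normal subgroup, in characteristics other than $2$, or when $|t-d|$ is large.

We begin by describing the whole range $td<2n$, for all transitive actions. Consider the matrix whose rows are the translates $vg$ and whose columns are indexed by $S$. Say that a row and a column are **adjacent** if their common entry is nonzero. This defines a bipartite graph, whose connected components are permuted transitively by $G$. Choose one component. In it, keep one row from each class of proportional rows and one column from each class of proportional columns. We call the resulting matrix the **core** of $v$.

Suppose that the core has $n_0$ columns, rank $d_0$, and $t_0$ nonzero entries in each row. If there were $a$ components, and $m$ columns in each class, then $n=amn_0$, $d=ad_0$ and $t=mt_0$. Thus $td/n=t_0d_0/n_0$.

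A **signed incidence matrix** of a graph has a row for each vertex and a column for each edge. The column has entries $1$ and $-1$ at the ends of the edge, and zeros elsewhere.

**THEOREM B.** *We have $td<2n$ if and only if the core of $v$ satisfies one of the following.*

(a) *$n_0=d_0=t_0=1$.*

(b) *$d_0=2$ and $t_0=n_0-1$.*

(c) *After its rows and columns are rescaled, the core or its transpose is a signed incidence matrix of a connected simple graph.*

(d) *The triple $(n_0,d_0,t_0)$ is one of*
$$(5,3,3),\ (7,3,4),\ (7,4,3),\ (8,3,5),\ (8,5,3),\ (9,4,4),\ (10,3,6),\ (10,6,3).$$

All eight triples occur. In (b) we have $td/n=2-2/n_0$, and in (c) we have $td/n=2-2/r$, where $r$ is the number of vertices. The ratios in (d) are $12/7$, $16/9$, $9/5$ and $15/8$. The vector $1-z$ in the group algebra of a cyclic group $\langle z\rangle$ of order $r$ has ratio $2-2/r$, and so we obtain the following.

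**COROLLARY C.** *Over any field, the values of $td/n$ that are less than $2$ are exactly the numbers $2-2/r$, where $r\ge2$ is an integer. In particular, either $td=n$ or $td\ge 4n/3$.*

For primitive actions, Theorem B takes a simpler form.

**THEOREM D.** *Let $S$ be primitive and let $1<t<n$. Then*
$$td+\min(t,d)\ge 2n .$$
*If $2<t<n-1$, then $td\ge 2n$ unless one of the following holds.*

(a) *The $G$-set $S$ is the edge set of a connected simple graph on which $G$ acts vertex-transitively, $\mathrm{supp}(v)$ is the set of edges at a vertex, and $td=2n-t$.*

(b) *$(n,d,t)$ is one of $(5,3,3)$, $(7,3,4)$, $(7,4,3)$, $(9,4,4)$, $(10,3,6)$, $(10,6,3)$.*

Each triple in (b) occurs for a primitive group. The graphs in (a) are edge-primitive (see [7]), and among them the complete graphs are those that give equality in Theorem A.

In (a), a vertex stabilizer meets an edge stabilizer in a subgroup of index $2$. More generally, suppose that $K\le G$ and $x\in S$ satisfy $|G_x:G_x\cap K|\le j$. The sum of the points of the orbit $xK$ then has $td\le |xK|\,|G:K|\le jn$. Our second main result says that whenever $td/n$ is bounded, such a subgroup is present.

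**THEOREM E.** *For every integer $j\ge1$ and every $\epsilon>0$ there is a constant $c=c(j,\epsilon)>0$ with the following property. If $S$ is transitive, $F$ is any field and $td\le(j+1-\epsilon)n$, then there exist $x\in S$ and $K\le G$ such that*
$$|G_x:G_x\cap K|\le j,\qquad |xK|\ge ct,\qquad |xK\setminus \mathrm{supp}(v)|\le\epsilon|xK| .$$

For every $j$, the statement becomes false if $j+1-\epsilon$ is replaced by $j+1$.

**COROLLARY F.** *Let $S$ be primitive, with point stabilizer $H$. Suppose that $d>j$ and that $t$ is sufficiently large in terms of $j$ and $\epsilon$. Then*
$$td>(j+1-\epsilon)n,$$
*unless $G$ has an intransitive subgroup $K$ with $|K|>|H|$ and $1<|H:H\cap K|\le j$.*

For $j=2$, such a subgroup satisfies the hypotheses of Lemma 4.1 of [8], which is used there to construct examples with $td\le 2n$. For every other primitive group, the constant $2$ in Theorem A can therefore be raised to $3-o(1)$ as $t\to\infty$, provided that $d\ge3$. This applies to all groups of odd order, and for them the constant $3$ is best possible. We return to the questions of [8] in Section 8.

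Several refinements of $td\ge n$ are already known. For abelian groups over $\mathbb C$, Meshulam [12] bounded $d$ in terms of the divisors of $n$ nearest to $t$, building on the inequality $t+d>n$ for prime $n$ from [8] and [14]. Bonami and Ghobber [2] found the extremal functions for some of these groups. Biró and Lev [1] proved that $td\ge3p(p-2)$ for complex functions on $C_p\times C_p$, with explicit exceptions.

The closest work for general $G$-sets is that of Chen, Fan and Luo [3], which extends a theorem of Feng, Hollmann and Xiang [6]. They prove that $td\ge n+t-\ell$, where $\ell$ is the size of a block determined by $\mathrm{supp}(v)$. They also give a refinement involving the dimension of an auxiliary subspace, and they characterize equality. None of these papers determines the range $td<2n$ for general actions.

## 2. Rows and columns.

In Sections 2 to 4 we study a core with $td<2n$. We drop the subscripts and replace $G$ by the stabilizer of the chosen component. The rows form a set $R$ of $b$ vectors spanning a $G$-module $V$ of dimension $d$, and the columns form a set $C$ of $n$ functionals spanning $V^*$. We use only three properties:

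- no two rows, and no two columns, are proportional;
- up to scalars, $G$ permutes each of $R$ and $C$ transitively;
- the adjacency graph is connected.

Each row is adjacent to $t$ columns, and each column to $k$ rows, where $tb=kn$. Put
$$e=2n-td,\qquad f=2b-kd .$$
Then $e/t=f/k$, so $e$ and $f$ are both positive integers. The situation is therefore symmetric. Every statement has a **transpose**, obtained by exchanging $V,R,n,t,e$ with $V^*,C,b,k,f$.

For a subspace $U\le V$, let $\mathrm{supp}(U)$ be the set of columns that do not vanish on $U$. The **weight** $\mathrm{wt}(w)$ of $w\in V$ is the number of columns that do not vanish on $w$. Define
$$\sigma(U)=2|\mathrm{supp}(U)|-t\dim U,\qquad \tau(U)=k\dim U-2|R\cap U| .$$
For $W\le V^*$, the transposed definitions are $\sigma(W)=2|\mathrm{supp}(W)|-k\dim W$ and $\tau(W)=t\dim W-2|C\cap W|$. Then
$$\sigma(U)=e+\tau(U^\perp),\qquad \sigma(W)=f+\tau(W^\perp).\tag{1}$$
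The function $\sigma$ is submodular, that is, $\sigma(U+U')+\sigma(U\cap U')\le\sigma(U)+\sigma(U')$. By (1), so is $\tau$.

Our first lemma is the familiar fact that a matroid with a transitive group is uniformly dense. (See [4] for this notion.)

**(2.1) LEMMA.** *If $0\ne U\le V$, then $|\mathrm{supp}(U)|\ge (n/d)\dim U$, and hence $\sigma(U)>0$.*

**Proof.** Choose a basis of $V^*$ consisting of columns. Each of its translates has at least $\dim U$ members in $\mathrm{supp}(U)$. The average of this number over $G$ is $d|\mathrm{supp}(U)|/n$. Finally, $n/d>t/2$. ∎

The next proof adapts the double count used for Theorem C of [8].

**(2.2) LEMMA.** *Every nonzero vector of $V$ has weight at least $t$.*

**Proof.** Suppose that $w\neq0$ has weight $s<t$. Let $M$ be the submodule that it generates, and let $a=\dim M$. The restrictions of the columns to $M$ are nonzero. They fall into proportionality classes of a common size $m$, and $m\le s$.

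Take a basis of $M$ consisting of translates of $w$. The columns that are nonzero on just one member of this basis lie in at most $a$ classes, so $sa\ge 2n-ma$. Since $(m-1)(s-m)\ge0$, we obtain
$$ta\ge(s+1)a\ge 2n\,\frac{s+1}{s+m}\ge n\,\frac{m+1}{m}.$$

Now choose $d-a$ rows spanning $V$ modulo $M$. Two columns in the same class cannot both vanish on all these rows, since they would then be proportional. Hence $t(d-a)\ge n(m-1)/m$. Adding the two inequalities gives $td\ge2n$, a contradiction. ∎

**(2.3) LEMMA.** *If $G$ preserves a partition of $R$ with at least two parts, then every column is adjacent to rows in at least two parts.*

**Proof.** The number of such parts is the same for every column. If it were $1$, the adjacency graph would be disconnected. ∎

We borrow some language from matroid theory [13, Chapter 4]. A nonzero subspace $U\le V$ is **connected** if it is spanned by rows and is not a direct sum of two nonzero subspaces that between them contain all the rows of $U$. Every nonzero subspace spanned by rows is, uniquely, a direct sum of connected subspaces that between them contain all its rows. These are its **components**, and $\tau$ is additive over them. A **circuit** is a minimal dependent set of rows. It has at least three members, and its span is connected.

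**(2.4) LEMMA.** *The space $V$ is connected.*

**Proof.** Otherwise, Lemma 2.3 applies to the components of $V$. Every column is then adjacent to at least two members of any basis consisting of rows, and so $td\ge2n$. ∎

Let $U\le V$. An **ear** on $U$ is a set $P$ of rows outside $U$ that is minimal subject to its span $\langle P\rangle$ meeting $U$ nontrivially. Such a set is independent and has at least two members. Also, $\langle P\rangle\cap U$ is spanned by one vector, which involves every member of $P$ with a nonzero coefficient. The idea comes from ear decompositions of graphs and matroids.

**(2.5) LEMMA.**

(a) *If $P$ is an ear on $U$ and $\langle P\rangle\cap U=Fw$, then*
$$\sigma(U+\langle P\rangle)\le\sigma(U)+t-\mathrm{wt}(w)\le\sigma(U).$$

(b) *If $0\ne U<U'$ and $U'$ is connected, then $U'$ contains an ear on $U$, and $\sigma(U')\le\sigma(U)$.*

(c) *Every connected $U\le V$ has $\sigma(U)\le t$, and every proper subspace $W<V^*$ has $\tau(W)\ge0$.*

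(d) *If $U<V$ is connected, then $\tau(U^\perp)\le t-e$, and $U^\perp$ is spanned by columns.*

**Proof.** The members of $P$ have $t|P|$ nonzero entries, and at least $\mathrm{wt}(w)$ of these lie in columns of $\mathrm{supp}(U)$. Any other column vanishes on $w$, so it is adjacent either to no member of $P$ or to at least two. Adding $\langle P\rangle$ therefore enlarges the support by at most $(t|P|-\mathrm{wt}(w))/2$, while the dimension grows by $|P|-1$. Together with Lemma 2.2, this proves (a).

In (b), the span of the rows in $U'\setminus U$ meets $U$ nontrivially, because $U'$ is connected. Thus an ear exists. Adding ears repeatedly, we reach $U'$ without increasing $\sigma$.

The span of a row has $\sigma=t$, so (b) gives the first part of (c). By (b) and Lemma 2.4, every nonzero subspace of $V$ has $\sigma\ge\sigma(V)=e$. By (1), this is the second part.

The inequality in (d) follows from (c) and (1). Let $W$ be the span of the columns in $U^\perp$. If $W\neq U^\perp$, then $\tau(U^\perp)\ge\tau(W)+t\ge t$, a contradiction. ∎

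## 3. A duality for connected subspaces.

In this section we assume that $t,k\ge3$. We show that, with one exception, the annihilator of a proper connected subspace is connected. We use the method of atoms, which was introduced by Mader [11] and Watkins [15] for transitive graphs and developed by Hamidoune [9].

**(3.1) LEMMA.** *Suppose that $U<V$ contains a row and meets each of its other translates trivially. Then*
$$\dim U\le \sigma(U)/t+2\tau(U)/k .$$

**Proof.** The $b/|R\cap U|$ translates of $U$ partition $R$. By Lemma 2.3, their supports cover every column at least twice. As $b/n=k/t$, we have $k|\mathrm{supp}(U)|\ge2t|R\cap U|$. Now substitute the definitions of $\sigma$ and $\tau$. ∎

**(3.2) LEMMA.** *Suppose that $0\neq W<V^*$ and $\tau(W)\le(t-e)/2$. Then $(t,e)=(3,1)$, and $W$ is spanned by one column.*

**Proof.** Let $\tau_0$ be the minimum of $\tau$ on the proper nonzero subspaces of $V^*$, so that $0\le\tau_0\le(t-e)/2$. As in Lemma 2.5(d), every minimizer is spanned by columns. If all minimizers have dimension $1$, then $\tau_0=t-2\le(t-e)/2$. This forces $(t,e)=(3,1)$. The given subspace is then a minimizer, and we are done.

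Suppose instead that some minimizer has dimension at least $2$. We choose $W$ afresh. If $\tau_0=0$, take a minimizer of least dimension, and if $\tau_0>0$, take one of greatest dimension. In both cases $\dim W\ge2$, and $W$ is connected because $\tau$ is additive over components.

Let $W'\ne W$ be a translate of $W$. If $W\cap W'\neq0$ and $W+W'\ne V^*$, then both of these spaces are minimizers by submodularity, contrary to our choice. Thus $W\cap W'=0$ or $W+W'=V^*$.

If $\dim W\le d/2$, then $W\cap W'=0$ in either case. The transposes of Lemmas 3.1 and 2.5(c) give $\dim W\le 1+2\tau_0/t<2$, which is false.

Hence $\dim W>d/2$, and so $W+W'=V^*$ always. It follows that $U=W^\perp$ meets its other translates trivially. By (1) and the transpose of Lemma 2.5(d), the space $U$ is spanned by rows, $\sigma(U)=e+\tau_0$ and $\tau(U)\le k-f$. Lemma 3.1 gives
$$\dim U\le 2+(\tau_0-e)/t<3 .$$

Suppose that $\dim U=1$. Then $\tau_0=t-e$, which forces $e=t$, and hence $f=k$. But then $k-2=\tau(U)\le0$, a contradiction.

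Thus $\dim U=2$ and $e\le\tau_0\le(t-e)/2$. It follows that $e\le t/3$ and $\sigma(U)\le2t/3$. We can therefore write $|\mathrm{supp}(U)|=t+h$ with $h\le t/3$. By Lemma 2.4, the sum of all translates of $U$ is not direct. Choose a minimal family $U_1,\dots,U_s$ of translates whose sum $U^+$ is not direct, and note that $s\ge3$. By minimality, the space of relations $w_1+\dots+w_s=0$ with $w_i\in U_i$ projects injectively to each $U_i$. Its dimension is thus $1$ or $2$.

Suppose that it is $1$, and take a nonzero relation. Each $w_i$ has weight at least $t$, and every column that is nonzero on $w_i$ lies in the support of another member of the family. So at most $h$ columns belong to $\mathrm{supp}(U_i)$ alone, and
$$\sigma(U^+)\le s(t+2h)-t(2s-1)=t-s(t-2h)\le0 .$$
If the dimension is $2$, then no column belongs to $\mathrm{supp}(U_i)$ alone, and
$$\sigma(U^+)\le s(t+h)-t(2s-2)=2t-s(t-h)\le0 .$$
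Both conclusions contradict Lemma 2.1. ∎

**(3.3) COROLLARY.** *Let $U<V$ be connected. Then either $U^\perp$ is connected and $\tau(U)\le k-f$, or else $(t,e)=(3,1)$ and $\dim U=d-2$.*

**Proof.** If $U^\perp$ is connected, use the transpose of Lemma 2.5(d). Otherwise, since $\tau(U^\perp)\le t-e$, some component of $U^\perp$ has $\tau\le(t-e)/2$, and so $(t,e)=(3,1)$. By Lemma 3.2, every component has $\tau\ge1$, with equality only in dimension $1$. These values sum to at most $2$, so $\dim U^\perp=2$. ∎

## 4. The case $td<2n$.

We first deal with the cores that lead to part (d) of Theorem B.

**(4.1) THEOREM.** *If $t,k,d\ge3$, then $(n,d,t)$ is one of the eight triples in Theorem B(d). If $n=8$, then $G$ preserves a partition of $C$ into pairs.*

**Proof.** Suppose that $w^\perp$ is not connected for some row $w$. By Corollary 3.3, we have $(n,d,t)=(5,3,3)$. A row is then determined by the two columns that vanish on it, so $b\le10$. Since $3b=5k$, the transposed parameters $(b,d,k)$ are $(5,3,3)$ or $(10,3,6)$. By symmetry, we may now assume that $w^\perp$ and $x^\perp$ are connected for all rows $w$ and all columns $x$.

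Let $0\ne U<V$. If $U\le x^\perp$ for some column $x$, then Lemma 2.5(b) gives $\sigma(U)\ge\sigma(x^\perp)=t+e-2$. If not, then $\sigma(U)\ge t+e$ by (1). Using also the transpose of this argument, we obtain
$$\sigma(U)\ge t+e-2,\qquad \tau(U)\ge k-2\qquad(0\ne U<V).\tag{2}$$
Taking $U$ to be the span of a row, we see that $e\le2$. By symmetry, $f\le2$.

Call a subspace of $V$ a **cell** if it is minimal among the connected subspaces of dimension at least $2$. Since $x^\perp$ is connected, cells exist and are proper.

Let $U$ be a cell of dimension $u$ containing $m$ rows, so that $m>u$. Every circuit in $U$ spans $U$, and hence any $u$ of these rows are independent. Each column of $\mathrm{supp}(U)$ is therefore adjacent to at least $m-u+1$ of them. If $m\ge u+2$, then (2) gives
$$t(u+1)+e-2\le 2|\mathrm{supp}(U)|\le\frac{2tm}{m-u+1}\le\frac{2t(u+2)}3 .$$
This says that $t(u-1)\le3(2-e)$. We conclude that
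$$m=u+1\ \text{ and }\ \tau(U)=(k-2)u-2,\quad\text{unless }(t,e,u)=(3,1,2).\tag{3}$$

*Case 1: $(t,e)=(3,1)$.* Here $2n=3d+1$, $k=3f$ and $b=fn$. If $d=3$, then $w^\perp$ contains just two columns and is not connected. Thus $d$ is odd and $d\ge5$.

By (1) and Lemma 3.2, a proper nonzero subspace of $V$ with $\sigma\le2$ must be a hyperplane. This has two consequences. First, two rows cannot be adjacent to the same two columns, since their span would have $\sigma\le2$. It follows that $n\ge2k+1$, and that any three columns are independent. Second, a connected subspace of dimension at most $d-2$ has $\sigma=3$, and so its dimension is odd.

Suppose that a cell $U$ has dimension $u\le d-3$. Then $u$ is odd, and (3) and Corollary 3.3 give $(k-2)(u-1)\le4-f$. Hence $k=3$, $f=1$, $u=3$ and $\tau(U)=1$. This contradicts the transpose of Lemma 3.2.

A subspace of dimension $d-3$ therefore contains no circuit, and so it contains at most $d-3$ rows. Thus any three columns are together adjacent to at least $b-d+3$ rows. For the three columns adjacent to a given row, the number is exactly $3k-2$, and we have
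$$f(3d+1)/2-d+3\le 9f-2 .$$
If $f=2$, then $d=5$ and $n=8$, contrary to $n\ge2k+1=13$. So $f=1$, $k=3$ and $d\le7$.

If $d=7$, then any three columns are adjacent to at least seven rows. The adjacency graph is then a cubic bipartite graph on $22$ vertices with no cycle of length $4$ or $6$. Counting outward from an edge shows that such a graph needs $2(1+2+4+8)=30$ vertices. Hence $d=5$ and $n=b=8$. Each column shares a row with exactly six others, and pairing it with the remaining column gives the required partition.

This conclusion is unchanged by transposition, so it also covers the case $(k,f)=(3,1)$.

*Case 2: neither $(t,e)$ nor $(k,f)$ is $(3,1)$.* By (2), (3) and Corollary 3.3, the dimension $u$ of any cell satisfies
$$2\le(k-2)(u-1)\le4-f .$$
Also, $f$ is even if $k$ is even. Thus $(k,f,u)$ is $(3,2,3)$, $(4,2,2)$ or $(5,1,2)$. By symmetry, $(t,e)$ is $(3,2)$, $(4,2)$ or $(5,1)$. Since $e/t=f/k$, we have $t=k$, $e=f$ and $b=n$. Note that all cells have the same dimension $u$.

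If $d=u+1$, then $(n,d,t)$ is $(7,4,3)$, $(7,3,4)$ or $(8,3,5)$. In the last case, every row and every column has three zeros, and two columns have at most one common zero because $d=3$. Each column thus has a common zero with exactly six others, and again we obtain a partition into pairs.

Assume from now on that $d>u+1$, and let $U$ be a cell. We know that $t+e-2\le\sigma(U)\le t$ and that $\sigma(U)\equiv tu \pmod 2$. Hence $\sigma(U)=t+e-2$, and $|\mathrm{supp}(U)|$ is $6$, $6$ or $7$ according as $t$ is $3$, $4$ or $5$. For $t=3$ or $4$, the rows of $U$ form a circuit with $12$ nonzero entries. Each column of $\mathrm{supp}(U)$ is then adjacent to exactly two of them.

We claim that every vector of weight $t$ in $U$ is a multiple of a row. If $u=2$, such a vector vanishes on two columns of $\mathrm{supp}(U)$, and nonproportional vectors give disjoint pairs. There is room only for the three pairs coming from the rows. If $u=3$, then by (2), two rows share at most one adjacent column, so the six columns correspond to the six pairs of rows. Scale the rows $w_1,\dots,w_4$ so that their sum is zero. The weight of $\sum c_iw_i$ is the number of pairs $i<l$ with $c_i\ne c_l$. This is $3$ only if three coefficients are equal, and the claim follows.

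Now let $U'$ be a connected subspace whose dimension is least subject to exceeding $u$. It is proper, since $x^\perp$ is a candidate. Choose a cell $U<U'$ and an ear $P\subseteq U'$ on $U$, and write $\langle P\rangle\cap U=Fw$. By (2) and Lemma 2.5(a), the vector $w$ has weight $t$, so we may take it to be a row. Then $P\cup\{w\}$ is a circuit, and $\langle P\rangle$ is connected. Its dimension is at least $2$ and less than $\dim U'$, so it is a cell.

Thus $w$, and hence every row, lies in at least two cells. Submodularity also gives
$$t+e-2\le\sigma(U+\langle P\rangle)\le2(t+e-2)-t .$$
So $e=2$, and $t$ is $3$ or $4$. Fix a column, and let $X$ be the set of the $t$ rows adjacent to it. Every cell that meets $X$ contains exactly two members of $X$.

Suppose that $t=4$, and let $L=\langle X\rangle$. At least four cells meet $X$, and each of them supplies a row in $L\setminus X$. Two cells through a common member of $X$ supply different rows, so $L$ contains at least six rows. If $\dim L=4$, then all these cells supply different rows, so $L$ contains at least eight. In either case $\tau(L)\le0$, and $L=V$ by (2). Hence $(n,d,t)=(9,4,4)$.

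Finally, suppose that $t=3$. Then $d$ is even, so $d\ge6$. Two cells with two common rows would span a space of dimension $4$ containing at least six rows, contrary to (2). Each of the three pairs in $X$ therefore lies in a cell, and these three cells contain nine rows in all. Their sum $L$ is spanned by $X$ and one further row from each cell. Thus $\dim L\le6$ and $\tau(L)\le0$. Again $L=V$, and $(n,d,t)=(10,6,3)$. ∎

**Proof of Theorem B.** We saw in the introduction that each listed core has $td<2n$. Conversely, consider a core with $td<2n$. If one of $t$, $k$, $d$ is $1$, then the core is a $1\times1$ matrix, since it is connected and has no proportional rows or columns. If $d=2$, then at most one column vanishes on a given row, so $t=n-1$.

Suppose that $k=2$. The columns are then the edges of a connected multigraph with vertex set $R$. Since $f=2b-2d>0$, the rows are dependent. A relation that involves a vertex must involve its neighbors, and so it involves all vertices. We can thus scale the rows so that their sum is zero, and then scale each column to have nonzero entries $1$ and $-1$. The graph is simple because no two columns are proportional. This is (c), and the case $t=2$ is its transpose. Theorem 4.1 covers all remaining cases. ∎

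## 5. Primitive actions and examples.

We return to the notation of the introduction.

**Proof of Theorem D.** The components of the adjacency graph define a block system on $S$, and so do the classes of proportional columns. Since $1<t<n$, primitivity shows that there is one component and that each class is a single point. Thus $(n_0,d_0,t_0)=(n,d,t)$, and $d\ge2$.

Assume that $td<2n$. If the core is a signed incidence matrix of a graph with $r$ vertices, then $2n=rt$ and $d=r-1\ge t$. In this case (a) holds, and $2n-td=\min(t,d)$. In every other case of Theorem B, we have $2n-td\le2\le\min(t,d)$. This proves the inequality.

Case (b) of Theorem B has $t=n-1$, and a transposed incidence matrix has $t=2$. The two triples with $n=8$ are excluded by Theorem 4.1. The second assertion follows. ∎

The following table realizes the eight triples. The cyclic groups $\langle z\rangle$ act regularly, and $\zeta$ is a primitive fifth root of unity. In the cyclic examples, $v$ is a polynomial dividing $z^n-1$, so $d=n-\deg v$.

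| $(n,d,t)$ | Action | $F$ | $v$ |
|---|---|---|---|
| $(5,3,3)$ | $C_5$ | $\mathbb C$ | $(z-\zeta)(z-\zeta^{-1})$ |
| $(7,3,4)$ | $C_7$ | $\mathbb F_2$ | $z^4+z^3+z^2+1$ |
| $(7,4,3)$ | $C_7$ | $\mathbb F_2$ | $z^3+z+1$ |
| $(8,3,5)$ | $C_8$ | $\mathbb F_3$ | $z^5-z^3-z^2+z-1$ |
| $(8,5,3)$ | $C_8$ | $\mathbb F_3$ | $z^3+z+1$ |
| $(9,4,4)$ | $S_3\wr S_2$ on $\{1,2,3\}^2$ | any | $[1,1]-[1,2]-[2,1]+[2,2]$ |
| $(10,3,6)$ | $SL(2,4)$ on the images $q$ of the quadratic form $XY$ | $\mathbb F_4$ | $\sum_q q(1,0)\,[q]$ |
| $(10,6,3)$ | $S_5$ on the edges of $K_5$ | $\mathbb F_2$ | a triangle |

In the seventh example, the ten forms span the $3$-dimensional space of quadratic forms, and their zero sets are the ten pairs of points of the projective line. In the eighth, $v$ generates the cycle space of $K_5$. All these actions are primitive except for those of degree $8$.

**(5.1) EXAMPLE.** Let $m\ge2$, and let $q\equiv1\pmod m$ be prime. The monomial group $H=C_m\wr C_m$ acts irreducibly on $E=\mathbb F_q^m$, so $G=E\rtimes H$ is a solvable primitive group on $S=E$. Over any field $F$, let $v$ be the sum of the points with first coordinate $0$. Its translates span the functions of the form $f_1(x_1)+\dots+f_m(x_m)$. Thus
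$$n=q^m,\qquad t=q^{m-1},\qquad d=m(q-1)+1,$$
and $td/n$ tends to $m$ from below as $q\to\infty$.

Suppose that $x$ and $K$ satisfy the last two conclusions of Theorem E, for fixed $c>0$ and $\epsilon<1$. Then $ct\le|xK|\le t/(1-\epsilon)$, and $|K\cap E|\le|xK|\le|H||K\cap E|$. For large $q$, it follows that $K\cap E$ is a hyperplane of $E$. By irreducibility, this hyperplane has at least $m$ images under $G_x$, so $|G_x:G_x\cap K|\ge m$.

Taking $m=j+1$ shows that the threshold in Theorem E is best possible. Taking $m=3$ shows that the constant $3$ is best possible for primitive groups of odd order.

## 6. Random restrictions.

We prove Theorem E by contradiction, using an ultraproduct. The plan is to cut a column of the matrix into at most $j$ canonical pieces, and to take $K$ to be the stabilizer of one piece. A piece need not belong to the column space, but it will appear to do so on a random set of rows. Restriction to random coordinates is a standard tool for codes with transitive groups, as in [10].

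Suppose that Theorem E fails for $j$ and $\epsilon$. For each positive integer $i$, choose a counterexample $(G,S,F,v)$ for $c=1/i$. We suppress the index $i$, so that sets, vectors and group elements are now sequences. Fix a nonprincipal ultrafilter on the indices. Limits are taken along it, and **eventually** means for a set of indices in the ultrafilter.

We have $t>i$, since otherwise $x\in\mathrm{supp}(v)$ and $K=G_x$ would serve. Put $\kappa=\lim td/n$, so that $1\le\kappa<j+1$.

Fix $x\in S$, and let $H=G_x$. Define $\phi\in F[G]$ by letting its coefficient at $g$ be the coefficient of $x$ in $vg$. The right translates of $\phi$ are the columns of our matrix, so they span a right ideal $M$ of dimension $d$. Let $A=\mathrm{supp}(\phi)$, and from now on write $k=|A|$. Then $AH=A$, $k=t|H|\to\infty$ and $kd/|G|\to\kappa$. Also,
$$h\in Ag\iff xg\in\mathrm{supp}(vh).\tag{4}$$

For $Y\subseteq G$, put $\mu(Y)=\lim|Y|/k$, and call $Y$ **null** if $\mu(Y)=0$. For $y\in F[G]$, let $y|_Y$ be the vector that agrees with $y$ on $Y$ and vanishes elsewhere. For a fixed real number $s>0$, let $T_s$ be the random subset of $G$ that contains each element independently with probability $1-\exp(-s/k)$. It misses $Y$ with probability $\exp(-s|Y|/k)$, and $\mathbb E|T_s\cap Y|\le s|Y|/k$.

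Let $\mathcal M$ consist of the vectors $y$ such that $\mu(\mathrm{supp}(y))<\infty$ and
$$\lim\mathbb P\big(y|_{T_s}\in M|_{T_s}\big)=1\quad\text{for every fixed }s>0 .$$
We identify two such vectors if they differ on a null set, so their supports are defined up to null sets. Then $\mathcal M$ is a vector space over the ultraproduct of the fields $F$. It contains $\phi$ and is invariant under right translation.

Given $T_s$, choose $B_s$ uniformly among the maximal subsets of $T_s$ whose coordinate functionals are independent on $M$. A member of $M$ that vanishes on $B_s$ also vanishes on $T_s$. Since $|B_s|\le d$ and the distribution of $B_s$ is invariant under right translation,
$$\mathbb P(g\in B_s)\le d/|G|\quad\text{for all }g\in G.\tag{5}$$

**(6.1) LEMMA.** *If $y_1,\dots,y_m\in\mathcal M$ are linearly independent and are supported in $Y$, then $m\le\kappa\mu(Y)$.*

**Proof.** Take representatives that vanish outside $Y$. At each index, choose a nontrivial linear combination with smallest support. The resulting member of $\mathcal M$ is nonzero. Hence there is $\alpha>0$ such that, eventually, every nontrivial combination has at least $\alpha k$ nonzero coefficients.

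View $T_s$ as the union of $m$ independent copies of $T_{s/m}$, and consider the space of combinations that vanish on the copies chosen so far. If this space is nonzero, the next copy lowers its dimension with probability at least $1-\exp(-\alpha s/m)$. So, with limiting probability at least $1-m\exp(-\alpha s/m)$, the vectors $y_l|_{T_s}$ are independent members of $M|_{T_s}$. They then remain independent on $B_s$, and so $|B_s\cap Y|\ge m$. By (5),
$$m\big(1-m\exp(-\alpha s/m)\big)\le\kappa\mu(Y).$$
Now let $s\to\infty$. ∎

**(6.2) LEMMA.** *Let $Y$ be the support of a nonzero $y\in\mathcal M$, and let $\mu(Z)<\infty$. Up to null sets, only finitely many translates $Yg$ satisfy $\mu(Yg\setminus Z)\le1/(2\kappa)$.*

**Proof.** If $m$ of the corresponding vectors $yg$ are independent, then Lemma 6.1 gives $m\le\kappa\mu(Z)+m/2$. These vectors therefore span a space of finite dimension.

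Suppose that an infinite family of them has pairwise different supports. Let $W$ be a subspace of least dimension $m$ containing infinitely many members of the family. Every proper subspace of $W$ contains only finitely many. We can thus choose members $y_1,y_2,\dots$ such that any $m$ of them form a basis of $W$.

The supports of any $m$ of these vectors have the same union $X$. Hence any $m$ of the sets $X\setminus\mathrm{supp}(y_l)$ have null intersection, and the sum of the measures of all these sets is at most $(m-1)\mu(X)$. Each has measure $\mu(X)-\mu(Y)$, so each is null. Thus all the $y_l$ have the same support, a contradiction. ∎

Next we produce members of $\mathcal M$. For $h\in G$, let $\rho(h)$ be the probability that $h\in Aa^{-1}$, where $a$ is uniform in $A$. Note that $\sum_h\rho(h)=k$. For fixed $\eta>0$, put
$$N_\eta=\{h\mid\rho(h)\ge\eta\},\qquad \lambda(\eta)=\lim\mathbb E|Aa^{-1}\cap N_\eta|/k .$$
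Then $|N_\eta|\le k/\eta$, and $\lambda(\eta)$ increases to a limit $\lambda\le1$ as $\eta$ decreases to $0$.

At index $i$, let $q(i)$ be the largest integer $q\le i$ such that $\mathbb E|Aa^{-1}\cap N_{1/q}|/k\le\lambda+1/q$. Then $\lim q(i)=\infty$. Put $N=N_{1/q(i)}$. This set eventually contains each fixed $N_\eta$. For independent uniform $a,a'\in A$, we have
$$\lim\mathbb E|Aa^{-1}\cap N|/k=\lambda,\qquad \lim\mathbb E|(Aa^{-1}\cap Aa'^{-1})\setminus N|/k=0.\tag{6}$$
The second equality holds because $\sum_{h\notin N}\rho(h)^2\le k/q(i)$.

**(6.3) LEMMA.** *We have $\lambda>0$.*

**Proof.** Otherwise, $\mathbb E|Aa^{-1}\cap Aa'^{-1}|/k\to0$ by (6). Fix $s>\kappa$, and let $Q$ be the proportion of $a\in A$ for which $T_s$ misses $Aa^{-1}$. Then $\mathbb EQ=\exp(-s)$ and $\mathbb EQ^2\to\exp(-2s)$, so $\mathbb P(Q>0)\to1$.

With limiting probability $1$, therefore, some $\phi a^{-1}$ with $a\in A$ vanishes on $T_s\setminus\{1\}$. This event is independent of the event $1\in T_s$. If both occur, then $1\in B_s$, because $\phi a^{-1}$ is nonzero at $1$. Now (5) gives $s=\lim k(1-\exp(-s/k))\le\kappa$, a contradiction. ∎

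**(6.4) LEMMA.** *Let $y\in\mathcal M$ be supported in $A$. There is a subset $A'\subseteq A$ with $\mu(A')=1$ such that $y|_{Na}\in\mathcal M$ for every sequence $a\in A'$.*

**Proof.** Take a representative of $y$ that vanishes outside $A$. Fix $s$ and write $T=T_s$. For $a\in A$, put $z(a)=(ya^{-1})|_{T\cap N}$. Let $p=\lim\mathbb P(z(a)\notin M|_T)$, where $a$ is uniform and independent of $T$. We first show that $p=0$.

Fix $\eta>0$ and an integer $L$, and choose $a_1,\dots,a_L\in A$ uniformly and independently. Put
$$D_l=Aa_l^{-1}\setminus\Big(N\cup\bigcup_{r<l}Aa_r^{-1}\Big).$$
Call $l$ **clean** if $T$ misses $D_l$, and **good** if $T$ misses $Aa_l^{-1}\cap(N\setminus N_\eta)$. The limiting probability that $l$ is not good is at most $s(\lambda-\lambda(\eta))$. Let $Z_l$ be the span of the vectors $z(a_r)$ for which $r<l$ is both good and clean. These vectors are supported in $T\cap N_\eta$.

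With limiting probability $1$, every $(ya_l^{-1})|_T$ lies in $M|_T$. By (6), also with limiting probability $1$, the set $T\setminus N$ misses all pairwise intersections of the sets $Aa_l^{-1}$. When both of these hold, $z(a_l)=(ya_l^{-1})|_T$ for every clean $l$, and so every $Z_l$ lies in $M|_T$.

It follows that the event "$l$ is good and $z(a_l)\notin Z_l$" has limiting probability at least $p-s(\lambda-\lambda(\eta))$. Given $a_1,\dots,a_L$, this event depends only on the part of $T$ in $N\cup D_1\cup\dots\cup D_{l-1}$, a set disjoint from $D_l$. Conditional on the event, therefore, $l$ is clean with probability at least $\exp(-s)$, and in that case $\dim Z_{l+1}>\dim Z_l$. Summing over $l$, we obtain
$$L\exp(-s)\big(p-s(\lambda-\lambda(\eta))\big)\le\lim\mathbb E|T\cap N_\eta|\le s/\eta .$$
Letting $L\to\infty$ and then $\eta\to0$ gives $p=0$.

Now put
$$\pi(a)=\sum_{s=1}^\infty2^{-s}\,\mathbb P\big(y|_{Na\cap T_s}\notin M|_{T_s}\big).$$
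Translating the previous conclusion by $a$, we see that the mean $\bar\pi$ of $\pi$ over $A$ tends to $0$. By Markov's inequality, the set $A'=\{a\in A\mid\pi(a)\le\sqrt{\bar\pi}\}$ has $\mu(A')=1$. The probabilities in the sum increase with $s$, so integer values of $s$ suffice in the definition of $\mathcal M$. Thus $A'$ has the required property. ∎

## 7. Larger values of $td/n$.

**Proof of Theorem E.** We keep the notation of Section 6. Let $W$ be the space of members of $\mathcal M$ that are supported in $A$. By Lemma 6.1, we have $\dim W\le j$.

Say that $Y\subseteq A$ **splits** $W$ if $y|_Y\in W$ for all $y\in W$. Modulo null sets, the splitting sets form a Boolean algebra. Disjoint splitting sets that are not null give independent vectors $\phi|_Y\in W$. The algebra is therefore finite, with atoms $Y_1,\dots,Y_m$, where $m\le j$. Each atom is the support of a member of $\mathcal M$. Since $AH=A$, every sequence of elements of $H$ permutes the atoms.

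Apply Lemma 6.2 with $Y=Z=Y_l$. We obtain $\beta>0$ such that, for all $l$ and all sequences $g$, the number $\mu(Y_lg\,\triangle\,Y_l)$ is either $0$ or greater than $\beta$. Put
$$K_l=\{g\in G\mid\ |Y_lg\,\triangle\,Y_l|\le\beta k\}.$$
A sequence $g$ lies eventually in $K_l$ if and only if it fixes $Y_l$ modulo null sets.

It follows that $K_l$ is eventually a subgroup. Otherwise we could choose two sequences in $K_l$ whose product is eventually outside it. Likewise, $|H:H\cap K_l|\le j$ eventually, since $j+1$ sequences in different cosets would carry $Y_l$ to $j+1$ different atoms.

We show next that some $K_l$ is not null. By Lemma 6.3, we can choose $\eta$ with $\lambda-\lambda(\eta)<\lambda/(8\kappa)$. Applying Lemma 6.4 to a basis of $W$, we find $A'\subseteq A$ with $\mu(A')=1$ such that $A\cap Na$ splits $W$ for every sequence $a\in A'$. Let $A''$ consist of the elements $a\in A'$ with
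$$|A\cap Na|\ge\lambda k/2\qquad\text{and}\qquad|A\cap(N\setminus N_\eta)a|\le k/(2\kappa).$$
By (6), the first condition holds for a limiting proportion at least $\lambda/2$ of $A$. By Markov's inequality, the second fails for a limiting proportion at most $\lambda/4$. Thus $\mu(A'')\ge\lambda/4$.

For every sequence $a\in A''$, the set $A\cap Na$ contains some atom $Y_l$, and then $\mu(Y_la^{-1}\setminus N_\eta)\le1/(2\kappa)$. By Lemma 6.2, there is a fixed finite list of cosets $K_lg$ such that $a^{-1}$ eventually lies in one of them. These cosets eventually cover $(A'')^{-1}$, since otherwise we could choose a sequence avoiding them all.

Hence some $K=K_l$ has $\mu(K)>0$. Eventually, then,
$$|xK|\ge|K|/|H|=t|K|/k\ge t/i .$$

Finally, write $Y=Y_l$. By choosing at each index an element $g\in K$ that maximizes $|Y\setminus Yg|$, we see that eventually $|Y\setminus Yg|\le\epsilon|Y|$ for all $g\in K$. By averaging, some $h\in Y$ lies in $Yg\subseteq Ag$ for at least $(1-\epsilon)|K|$ elements $g\in K$. By (4), at most $\epsilon|xK|$ points of $xKh^{-1}$ lie outside $\mathrm{supp}(v)$.

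The point $xh^{-1}$ and the subgroup $hKh^{-1}$ therefore eventually satisfy all three conclusions with $c=1/i$. This contradicts the choice of our counterexamples. ∎

**Proof of Corollary F.** Suppose that $td\le(j+1-\epsilon)n$, and apply Theorem E with $\epsilon'=\epsilon/(2j+2)$ in place of $\epsilon$. If $K$ were transitive, we would have $t\ge(1-\epsilon')n$. Since $d\ge j+1$, this would give $td\ge(j+1-\epsilon/2)n$, which is false.

Thus $K$ is intransitive. After conjugating, we may assume that $G_x=H$. Then $|K|=|xK||H\cap K|\ge ct|H|/j$, and this exceeds $|H|$ once $t>j/c$. Since $H$ is maximal and $K\ne G$, we have $H\not\le K$. ∎

## 8. Further remarks and questions.

We can now respond to the questions from Section 8 of [8] that were recalled in the introduction.

First, solvability, a regular normal subgroup, or a restriction on the characteristic does not by itself allow a larger constant in Theorem A. Example 5.1 with $m=2$ is solvable, has a regular normal subgroup and works over every field. It has $d-t=q-1$, and yet $td=2n-t$. In particular, the inequality of Theorem D is attained under all of these conditions at once, with $|t-d|$ as large as we like.

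Second, Corollary F identifies the obstruction. Suppose that $G$ is primitive with a regular normal subgroup $E$. If $K$ is intransitive and $|K|>|H|$, then $1<K\cap E<E$, and $H\cap K$ normalizes $K\cap E$. So for $d>j$ and large $t$, we have $td>(j+1-\epsilon)n$ unless some proper nontrivial subgroup of $E$ has at most $j$ conjugates under $H$. Conversely, the sum of the points in an orbit of such a subgroup satisfies $td\le jn$.

Some matters are left open. Our proof of Theorem E gives no explicit value for $c$, and the theorem says nothing when $t$ is bounded. In Theorem B(d), we have determined the parameters of the cores, but not all the matrices and fields that realize them. We have also not classified the cores with $td=2n$. Are there only finitely many parameter triples for such cores, if we require rank at least $3$ and at least three nonzero entries in every row and column? Is there a constant $\delta>0$ such that $td/n$ never lies strictly between $2$ and $2+\delta$?
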